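# Separating $\operatorname{ded}\aleph_1$, $(\operatorname{ded}\aleph_1)^{\aleph_0}$ and $2^{\aleph_1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{ded}\nu$ be the supremum of the numbers of Dedekind cuts in linear orders of size $\nu$. It has been an open problem whether the inequalities $\operatorname{ded}\nu\le(\operatorname{ded}\nu)^{\aleph_0}\le 2^\nu$ can both be strict. We show that they can, relative to a supercompact cardinal, and already for $\nu=\aleph_1$. Some large cardinal hypothesis is necessary. The proof transfers the finite-support principle of Poór and Shelah for branches of Kurepa trees to a new forcing, where it holds for trees of arbitrary width.

## 1. Introduction

For an infinite cardinal $\nu$, let $\operatorname{ded}\nu$ be the supremum of the sizes of linear orders having a dense subset of size at most $\nu$. A *branch of length $\theta$* in a tree is a downward closed chain of order type $\theta$. We identify a branch with its increasing enumeration, and use the following description of $\operatorname{ded}\nu$.

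**Fact** ([3, Proposition 6.5]; [4, Fact 1.1]). *$\operatorname{ded}\nu$ is the supremum, over regular cardinals $\theta$ and trees with at most $\nu$ nodes, of the number of branches of length $\theta$.*

By work of Keisler and Shelah (see [7]), the stability function of a countable complete theory is one of
$$\nu,\qquad \nu+2^{\aleph_0},\qquad \nu^{\aleph_0},\qquad \operatorname{ded}\nu,\qquad (\operatorname{ded}\nu)^{\aleph_0},\qquad 2^\nu .$$
The last three belong to the unstable theories, and they coincide under GCH.

### Previous results

* Mitchell [10] proved that $\operatorname{ded}\nu<2^\nu$ is consistent when $\operatorname{cf}\nu>\omega$.
* Baumgartner [1] proved that $\operatorname{ded}\nu=2^\nu$ if $2^\nu<\nu^{+\omega}$.
* Kunen observed that $(\operatorname{ded}\nu)^{\aleph_0}=\operatorname{ded}\nu$ if $\nu^{\aleph_0}=\nu$ (see [3, §6]).
* Keisler [6, Problem 2] asked whether $\operatorname{ded}\nu<(\operatorname{ded}\nu)^{\aleph_0}$ is consistent. Chernikov, Kaplan and Shelah [3] showed that it is, with a model in which $\operatorname{ded}\aleph_\omega=\aleph_{\omega+\omega}$.
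* Chernikov and Shelah [4] proved in ZFC that $2^\nu\le\operatorname{ded}\operatorname{ded}\operatorname{ded}\operatorname{ded}\nu$.

These results leave open whether
$$\operatorname{ded}\nu<(\operatorname{ded}\nu)^{\aleph_0}<2^\nu$$
is consistent for any $\nu$. The problem is stated in [4, §1], and Chernikov and Jiang [2, §10] record it as open in 2026. To my knowledge, even the first inequality alone was not known to be consistent for $\nu=\aleph_1$.

### New results

Write $\mathfrak c=2^{\aleph_0}$.

**Theorem A.** *If ZFC is consistent with a supercompact cardinal, then it is consistent that $\mathfrak c>\aleph_1$ and, for every uncountable cardinal $\nu<\mathfrak c$,*
$$\operatorname{ded}\nu=\mathfrak c^{+\omega},\qquad (\operatorname{ded}\nu)^{\aleph_0}=\mathfrak c^{+\omega+1},\qquad 2^\nu=\mathfrak c^{+\omega+2}.$$
*In particular, it is consistent that*
$$\aleph_1<2^{\aleph_0}<\operatorname{ded}\aleph_1<(\operatorname{ded}\aleph_1)^{\aleph_0}<2^{\aleph_1}.$$

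So the six stability functions can take five different values at $\aleph_1$. This is the maximum at any cardinal, since $\nu+2^{\aleph_0}$ always equals $\nu$ or $\nu^{\aleph_0}$. The interval of cardinals in Theorem A cannot be enlarged at either end, by $\operatorname{ded}\aleph_0=\mathfrak c$ and Kunen's observation.

Theorem A follows from a result that places $\operatorname{ded}\aleph_1$ at a prescribed cardinal, with no restriction on its cofinality.

**Theorem B.** *Let $\kappa$ be Mahlo, let $\mu>\kappa$ be a strong limit cardinal of cofinality $\kappa$, and let $\lambda$ be a cardinal with $\mu\le\lambda<2^\mu$. There is a $\kappa^+$-c.c. forcing extension in which:*

1. *$\kappa=\aleph_1$ and $2^{\aleph_0}=\mu$;*
2. *there is a Kurepa tree with exactly $\lambda$ cofinal branches;*
3. *$\operatorname{ded}\nu=\lambda$ and $2^\nu=(2^\mu)^V$ for every uncountable cardinal $\nu<\mu$.*

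**Proposition C.** *If $\operatorname{ded}\nu<(\operatorname{ded}\nu)^{\aleph_0}<2^\nu$ for some $\nu$, or if $\operatorname{ded}\aleph_1<(\operatorname{ded}\aleph_1)^{\aleph_0}$, then there is an inner model with a measurable cardinal.*

### The method

The central idea comes from Poór and Shelah [12, §3]. They show that in their extension every new branch of a Kurepa tree is computed, over a small intermediate model, from *finitely many* of the generic branches. Adding $\lambda$ generic branches therefore produces only $\lambda$ branches, even if $\lambda^{\aleph_0}>\lambda$.

Their lemma concerns trees with countable levels. Their model satisfies CH, so the tree $2^{<\omega_1}$ witnesses $\operatorname{ded}\aleph_1=2^{\aleph_1}$ there. We need the finite-support principle for wide trees as well, and we must add many reals, though fewer than $\lambda$.

Our forcing prescribes where the generic branches agree and disagree. A condition may impose many disagreements but only finitely many arbitrary agreements. This gives the finite-support principle (Lemma 7). A condition may also impose many agreements that respect a fixed ground-model tree with $\mu$ nodes. This bounds the continuum by $\mu$ (Lemma 5).

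We also use strongly generic conditions in the sense of Mitchell [11]. The Erdős–Rado argument in §5 and the covering argument in §7 follow ideas of Baumgartner [1].

## 2. The forcing

In §§2–5, fix $\kappa,\mu,\lambda$ as in Theorem B. Then $\mu^{<\kappa}=\mu$ and $\mu^\kappa=2^\mu$. Let $I$ be the set of strongly inaccessible cardinals below $\kappa$. It is stationary in $\kappa$.

Let $D$ be the set of eventually zero functions $\kappa\to\mu$. Then $|D|=\mu$, and every function from an ordinal below $\kappa$ into $\mu$ has $\mu$ extensions in $D$. Fix $B$ with
$$D\subseteq B\subseteq{}^{\kappa}\mu,\qquad |B|=\lambda .$$
Elements of $B$ are called *points*.

For each unordered pair of distinct points $x,y$ and each $\gamma\in I$, introduce two formal *statements of level $\gamma$*: the *link* $x=_\gamma y$ and the *separation* $x\ne_\gamma y$. The link $x=_\gamma y$ is *ordinary* if $x{\restriction}\gamma=y{\restriction}\gamma$, and *exceptional* otherwise.

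Let $p$ be a set of statements. A *$\gamma$-path in $p$* is a finite nonempty sequence of points in which consecutive points are joined by links of $p$ of level at least $\gamma$. Write $x\sim^p_\gamma y$ if there is such a path from $x$ to $y$. This is an equivalence relation on $B$. The endpoints of a $\gamma$-path of ordinary links have the same restriction to $\gamma$.

Call $p$ *consistent* if it contains no separation $x\neq_\gamma y$ with $x\sim^p_\gamma y$.

**Definition.** $\mathbb P$ consists of the consistent sets $p$ of statements such that:

* only finitely many levels occur in $p$;
* for each $\gamma$, $p$ has at most $\gamma$ statements of level $\gamma$;
* $p$ has only finitely many exceptional links.

A condition $q$ extends $p$ if $q\supseteq p$.

Let $\operatorname{dom}p$ be the set of points occurring in $p$. It has size less than $\kappa$. Subsets of conditions are conditions. Conditions $p,q$ are compatible exactly when $p\cup q$ is consistent, and then $p\cup q\in\mathbb P$. If $p\in\mathbb P$ and $x\not\sim^p_\gamma y$, then $p\cup\{x\ne_\gamma y\}\in\mathbb P$.

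**Lemma 1.** *$\mathbb P$ is $\kappa^+$-c.c.*

*Proof.* Since $\kappa^{<\kappa}=\kappa$, any family of $\kappa^+$ conditions has a subfamily of size $\kappa^+$ whose domains form a $\Delta$-system. There are at most $\kappa$ isomorphism types of conditions over the root. So there are two members $p,q$ and a bijection $h:\operatorname{dom}q\to\operatorname{dom}p$ that fixes the root and carries the statements of $q$ to those of $p$, preserving levels.

Extend $h$ by the identity on $\operatorname{dom}p$. It maps every statement of $p\cup q$ to a statement of $p$. An inconsistency in $p\cup q$ would therefore give one in $p$. ∎

For $Y\subseteq B$, let $\mathbb P_Y=\{p\in\mathbb P:\operatorname{dom}p\subseteq Y\}$.

**Lemma 2.** *For $p\in\mathbb P$ and $Y\subseteq B$ there is $\pi_Y(p)\in\mathbb P_Y$ such that:*

(a) *for all $\gamma\in I$, the relations $\sim_\gamma^{\pi_Y(p)}$ and $\sim^p_\gamma$ agree on $Y$;*

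(b) *if $r\in\mathbb P_Y$ extends $\pi_Y(p)$, then $p\cup r\in\mathbb P$, and for all $\gamma\in I$ the relations $\sim^{p\cup r}_\gamma$ and $\sim^r_\gamma$ agree on $Y$.*

*Proof.* For each level $\gamma$ of $p$, let $\approx_\gamma$ be the equivalence relation generated by the ordinary links of $p$ of level $\ge\gamma$. Let $\approx^+_\gamma$ be the one generated by those of level $>\gamma$. Put the following statements of level $\gamma$ into $\pi_Y(p)$.

(i) Choose one point of $Y$ from each $\approx_\gamma^+$-class that meets $Y$ and contains an endpoint of a link of $p$ of level exactly $\gamma$. Link any two chosen points that are $\approx_\gamma$-equivalent. This gives at most $\gamma$ links, all ordinary.

(ii) Choose one point of $Y$ from each $\approx_\gamma$-class that meets $Y$ and contains an endpoint of an exceptional link of $p$. Link any two of these points that are $\sim^p_\gamma$-equivalent. This gives finitely many links.

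(iii) For each separation $u\ne_\gamma v$ in $p$ such that the $\sim_\gamma^p$-classes of $u$ and $v$ both meet $Y$, choose $u',v'\in Y$ in these respective classes and include $u'\ne_\gamma v'$.

Clearly ${\sim_\gamma^{\pi_Y(p)}}\subseteq{\sim^p_\gamma}$ for every $\gamma$. So $\pi_Y(p)$ is consistent and is a condition.

It suffices to prove the other inclusion in (a) when $\gamma$ is a level of $p$. We first show, by downward induction on these levels, that $x\approx_\gamma y$ implies $x\sim_\gamma^{\pi_Y(p)}y$ for $x,y\in Y$. If $x\approx^+_\gamma y$, then either $x=y$ or the induction hypothesis applies. Otherwise the $\approx_\gamma^+$-classes of $x$ and $y$ both contain endpoints of links of level $\gamma$. Their representatives are linked by (i), and are connected to $x$ and $y$ by the previous case.

Now suppose $x,y\in Y$ and $x\sim^p_\gamma y$, but $x\not\approx_\gamma y$. Then both of their $\approx_\gamma$-classes contain endpoints of exceptional links. The representatives are linked by (ii), and are connected to $x$ and $y$ by the preceding paragraph. This proves (a).

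For (b), take a $\gamma$-path in $p\cup r$ between points of $Y$, and cut it at its points in $Y$. Each piece is a link of $r$ or a $\gamma$-path in $p$ between points of $Y$. By (a), pieces of the second kind can be replaced by $\gamma$-paths in $r$. So $\sim_\gamma^{p\cup r}$ and $\sim_\gamma^r$ agree on $Y$. In particular, no separation of $r$ is violated in $p\cup r$.

Suppose a separation $u\ne_\gamma v$ of $p$ is violated by a $\gamma$-path in $p\cup r$. This path uses a link of $r$, so it meets $Y$. Its first and last points in $Y$ are $\sim^p_\gamma$-equivalent to $u$ and $v$ respectively. Hence (iii) put a separation $u'\ne_\gamma v'$ into $r$, and that separation is violated too. This is a contradiction. ∎

By (b), $\mathbb P_Y$ is a complete suborder of $\mathbb P$. Let $G\subseteq\mathbb P$ be generic over $V$. For $Y\subseteq B$ in $V$, write $G_Y=G\cap\mathbb P_Y$. For $\gamma\in I$ define
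$$x\mathrel{E_\gamma}y\iff x\sim^p_\gamma y\text{ for some }p\in G .$$
These are equivalence relations on $B$, and they become finer as $\gamma$ increases. Call $x=_\gamma y$ *true* if $x\mathrel{E_\gamma}y$, and call $x\ne_\gamma y$ *true* otherwise.

**Lemma 3.** *A condition belongs to $G$ if and only if all its statements are true. Consequently $\langle E_\gamma{\restriction}Y:\gamma\in I\rangle\in V[G_Y]$.*

*Proof.* The statements of members of $G$ are true because $G$ is a filter of consistent sets. If $p\notin G$, then $p\cup q$ is inconsistent for some $q\in G$. Every set of true statements is consistent, so $p$ contains a statement that is not true. Finally, for distinct $x,y\in Y$, we have $x\mathrel{E_\gamma}y$ exactly when $\{x=_\gamma y\}\in G_Y$. ∎

## 3. Short sequences and the generic tree

Fix a sufficiently large regular $\chi$. Call $N\prec H(\chi)$ *suitable* if $\kappa,\mu,B,\mathbb P\in N$ and, for some $\delta\in I$,
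$$N\cap\kappa=\delta,\qquad |N|=\delta,\qquad [N]^{<\delta}\subseteq N .$$

Every element of $H(\chi)$ belongs to a suitable model. To see this, build a continuous increasing chain $\langle N_i:i<\kappa\rangle$ of elementary submodels of size $<\kappa$, containing the required parameters, with $i\subseteq N_i$ and $\mathcal P(N_i)\subseteq N_{i+1}$. For club many $\delta$, we have $N_\delta\cap\kappa=\delta$ and $|N_i|<\delta$ for all $i<\delta$. If such a $\delta$ lies in $I$, then $N_\delta$ is suitable.

For suitable $N$ with $N\cap\kappa=\delta$, put
$$e_N=\{x\ne_\delta y: x,y\in B\cap N\text{ distinct}\}.$$
If $q\in\mathbb P\cap N$, then $q\subseteq N$. Thus $\operatorname{dom}q\subseteq N$, all levels of $q$ are below $\delta$, and $q\cup e_N$ is a condition.

**Lemma 4.** *Let $N$ be suitable and let $p\supseteq e_N$ be a condition. There is $p^*\in\mathbb P\cap N$ such that, whenever $q\in\mathbb P\cap N$ extends $p^*$, the union $p\cup q$ is a condition, and $\sim^{p\cup q}_\gamma$ agrees with $\sim^q_\gamma$ on $B\cap N$ for all $\gamma\in I$.*

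*Proof.* Let $\delta=N\cap\kappa$ and $Y=B\cap N$. Distinct points of $Y$ are not $\sim^p_\delta$-equivalent. So by Lemma 2(a), $\pi_Y(p)$ has no links of level $\ge\delta$. Let $p^*$ consist of its statements of level $<\delta$. This is a subset of $N$ of size $<\delta$, so $p^*\in N$.

Given $q$, let $r=q\cup\pi_Y(p)$. It is obtained from $q$ by adding separations of levels $\ge\delta$, and it has no links at those levels. So $r\in\mathbb P_Y$, and $r$ has the same links as $q$. Now apply Lemma 2(b). ∎

Taking $q=p^*$ shows that $p\cup p^*$ is a condition.

**Lemma 5.** *In $V[G]$, $\kappa$ is regular. If $\rho<\kappa$, then every function $f:\rho\to\mu$ in $V[G]$ belongs to $V[G_Z]$ for some $Z\in([D]^{<\kappa})^V$.*

*Proof.* Let $p_0$ force $\dot f:\rho\to\mu$. Take a suitable $N$ containing $p_0,\dot f,\rho$, and let $\delta=N\cap\kappa$. Choose an injection $d:B\cap N\to D\setminus N$ with $d(x){\restriction}\delta=x{\restriction}\delta$ for all $x$. Let $Z$ be its range, and put
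$$p=p_0\cup e_N\cup\{x=_\delta d(x):x\in B\cap N\}.$$
The added links are ordinary, and there are at most $\delta$ of them. Each attaches a new point to a single old point, so they create no connections between old points. Thus $p$ is a condition.

For each $i<\rho$, the conditions in $N$ that decide $\dot f(i)$ are predense below $p$. Indeed, if $s$ extends $p$, then $p_0\cup s^*$ is a condition in $N$. By elementarity it has an extension in $N$ deciding $\dot f(i)$. That extension is compatible with $s$ by Lemma 4.

Suppose $p\in G$. Then $f=\dot f^G$ can be computed over $V$ from $G\cap N$, and its values lie in $N$. In particular, if $f$ maps into $\kappa$, it is bounded by $\delta$.

For $\gamma\in I\cap\delta$ and $x,y\in B\cap N$, we have
$$x\mathrel{E_\gamma}y\iff d(x)\mathrel{E_\gamma}d(y).$$
By Lemma 3, $G\cap N\in V[G_Z]$, and so $f\in V[G_Z]$. Both assertions follow by density. ∎

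**Lemma 6.** *In $V[G]$, $\kappa=\aleph_1$, and there is a tree of height $\omega_1$ with countable levels and at least $\lambda$ cofinal branches.*

*Proof.* Successor cardinals in this proof are computed in $V$. For $i<\kappa$, let $B_i=\{x\in B:x(0)=i\}$ and fix $z_i\in B_i$. An ordinary link with one endpoint in $B_i$ has both endpoints there.

Say that $i$ is *$\gamma$-free for $p$* if no point of $B_i$ occurs in an exceptional link of $p$ or in a separation of $p$ of level $\le\gamma$. At most $\gamma$ ordinals fail to be $\gamma$-free. We claim:

(†) If $i$ is $\gamma$-free for $p$ and $x\ne z_i$, then $p\cup\{x=_\gamma z_i\}$ is a condition.

Otherwise some separation $u\ne_\xi v$ is violated by a path without repetitions that uses the new link. Then $\xi\le\gamma$, and one of $u,v$ is connected to $z_i$ by links of $p$. No link of $p$ leaves $B_i$, so $u$ or $v$ lies in $B_i$. This contradicts freeness and proves (†).

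By (†) and density, every point is $E_\gamma$-equivalent to some $z_i$ with $\gamma\le i<\gamma^+$. So $E_\gamma$ has fewer than $\kappa$ classes.

Next let $\rho<\kappa$ be an infinite cardinal of $V$. We show that it becomes countable. In $V$, fix an increasing sequence $\langle\gamma_n:n<\omega\rangle$ in $I$ above $\rho$. The intervals $J_n=[\gamma_n,\gamma_n^+)$ are disjoint. In $V[G]$, let $i_n$ be the least $i\in J_n$ with $z_0\mathrel{E_{\gamma_n}}z_i$. Let $f(n)<\rho$ be the remainder of $i_n$ on ordinal division by $\rho$.

Given $p$ and $\xi<\rho$, choose $n$ such that no exceptional link of $p$ has an endpoint in $\bigcup_{j\in J_n}B_j$. Choose $i\in J_n$ that is $\gamma_n$-free for $p$ and has remainder $\xi$. By (†), $p'=p\cup\{z_0=_{\gamma_n}z_i\}$ is a condition. For $\gamma_n\le j<i$, no link of $p'$ leaves $B_j$. Hence
$$p'\cup\{z_0\ne_{\gamma_n}z_j:\gamma_n\le j<i\}$$
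is a condition, and it forces $f(n)=\xi$. So $f$ maps $\omega$ onto $\rho$. With Lemma 5, this gives $\kappa=\aleph_1$.

Let $T$ consist of the pairs $(\gamma,C)$ where $\gamma\in I$ and $C$ is an $E_\gamma$-class. Put $(\gamma,C)<(\gamma',C')$ if $\gamma<\gamma'$ and $C\supseteq C'$. This is a tree of height $\omega_1$ with countable levels, and each point determines a cofinal branch. Any condition can be extended to separate two given points, at a level above all its own levels. So distinct points determine distinct branches. By Lemma 1, $\lambda$ is still a cardinal. ∎

## 4. The finite-support lemma

Call $X\subseteq B$ *closed* if for every $x\in B\setminus X$ there is $\gamma<\kappa$ such that $x{\restriction}\gamma\ne y{\restriction}\gamma$ for all $y\in X$.

**Lemma 7.** *Let $X\in V$ be closed. Suppose that $b:\kappa\to\mu$ belongs to $V[G]$ and that $b{\restriction}\xi\in V[G_X]$ for all $\xi<\kappa$. Then $b\in V[G_{X\cup a}]$ for some finite $a\subseteq B$.*

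*Proof.* Suppose $p_0$ forces that $\dot b$ is a counterexample. Take a suitable $N$ containing $X,p_0,\dot b$, and let $\delta=N\cap\kappa$. Choose a condition $p\supseteq p_0\cup e_N$ and a $\mathbb P_X$-name $\tau$ for a function $\delta\to\mu$ such that
$$p\Vdash\dot b{\restriction}\delta=\tau .$$
Distinct points of $B\cap N$ lie in distinct $\sim^p_\delta$-classes, because $p\supseteq e_N$.

We shall find two extensions of $p$ that disagree about $\dot b{\restriction}\delta$ but are compatible with the same decision about $\tau$.

**Step 1: the finite set.** Let
$$a=\{x\in(B\cap N)\setminus X: x\sim^p_\delta y\text{ for some }y\in X\}.$$
Let $x\in a$. By closedness and elementarity, there is $\gamma<\delta$ such that no member of $X$ extends $x{\restriction}\gamma$. So a $\delta$-path in $p$ from $x$ to $X$ must use an exceptional link. The $\sim^p_\delta$-class of $x$ therefore contains an endpoint of an exceptional link. There are only finitely many such classes, so $a$ is finite.

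Put $Y=X\cup a$. Then $Y\in N$, and
$$\text{if }x\in B\cap N\text{ and }x\sim^p_\delta y\text{ for some }y\in Y,\text{ then }x\in Y.\tag{1}$$
For $y\in X$ this is the definition of $a$. For $y\in a$ it holds because then $x=y$.

**Step 2: reflecting connections to $Y$.** Let $p^*$ be given by Lemma 4. We find $p_1\in\mathbb P\cap N$ extending $p_0\cup p^*$ such that, for all $\gamma\in I$ and $x\in B\cap N$,
$$(\exists y\in Y)\ x\sim^p_\gamma y\quad\Longrightarrow\quad(\exists y'\in Y)\ x\sim^{p_1}_\gamma y'.\tag{2}$$

Let $L$ be the finite set of levels of $p$ below $\delta$. For $\gamma\in L$ put
$$W_\gamma=\{x\in(B\cap N)\setminus Y: x\sim^p_\gamma y\text{ for some }y\in Y\}.$$
By (1), a path in $p$ from $x\in W_\gamma$ to $Y$ uses a link of level $<\delta$. The first such link has an endpoint in the $\sim^p_\delta$-class of $x$. Since $p$ has fewer than $\delta$ links of level $<\delta$, we get $|W_\gamma|<\delta$. Hence $\langle W_\gamma:\gamma\in L\rangle\in N$.

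Consider the assertion that there is a condition $s\supseteq p_0\cup p^*$ such that, for each $\gamma\in L$, every point of $W_\gamma$ is $\sim^s_\gamma$-equivalent to a point of $Y$. Its parameters lie in $N$, and $s=p\cup p^*$ witnesses it. Let $p_1\in N$ be a witness.

To check (2), we may assume $x\notin Y$. Let $\gamma'$ be the least level of $p$ that is $\ge\gamma$; it exists because the path from $x$ to $Y$ uses a link. Then ${\sim^p_\gamma}={\sim^p_{\gamma'}}$, and $\gamma'<\delta$ by (1). So $x\in W_{\gamma'}$, and (2) follows.

**Step 3: splitting inside $N$.** We claim that there are $\xi<\delta$ and $q_0,q_1\in\mathbb P\cap N$, both extending $p_1$, that force different values for $\dot b(\xi)$ and satisfy
$$\sim^{q_0}_\gamma\text{ and }\sim^{q_1}_\gamma\text{ agree on }Y\text{ for all }\gamma\in I.\tag{3}$$
By elementarity, it suffices to find such conditions in $\mathbb P$, for some $\xi<\kappa$.

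Let $H$ be generic with $p_1\in H$. In $V[H_Y]$, let $Q$ be the set of extensions of $p_1$ that are compatible with every member of $H_Y$. It contains all members of $H$ that extend $p_1$. If no two members of $Q$ forced, over $V$, different values for any $\dot b(\xi)$, then $\dot b^H$ could be computed in $V[H_Y]$. This contradicts the choice of $p_0$. So some $s_0,s_1\in Q$ force different values for some $\dot b(\xi)$.

For each $i<2$, the following set is dense and open in $\mathbb P_Y$: the set of $t$ such that either $t$ is incompatible with $s_i$, or every extension of $t$ in $\mathbb P_Y$ is compatible with $s_i$. So there is $t\in H_Y$ all of whose extensions in $\mathbb P_Y$ are compatible with each of $s_0,s_1$. Put $q_i=s_i\cup t$.

If $x,y\in Y$ and $x\not\sim^t_\gamma y$, then $t\cup\{x\ne_\gamma y\}$ is compatible with $s_i$, so $x\not\sim^{q_i}_\gamma y$. Thus both relations in (3) agree on $Y$ with $\sim^t_\gamma$. This proves the claim.

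**Step 4: adding $p$ preserves the agreement.** By Lemma 4, $p\cup q_0$ and $p\cup q_1$ are conditions. We claim that
$$\sim^{p\cup q_0}_\gamma\text{ and }\sim^{p\cup q_1}_\gamma\text{ agree on }Y\text{ for all }\gamma\in I.\tag{4}$$

Take a $\gamma$-path in $p\cup q_0$ from $y_0\in Y$ to $y_1\in Y$. If it has no point in $N$, it is a path in $p$, and hence in $p\cup q_1$.

Otherwise, let $x_0$ and $x_1$ be its first and last points in $N$. Since $\operatorname{dom}q_0\subseteq N$, we have $y_j\sim^p_\gamma x_j$ for $j=0,1$. By Lemma 4, $x_0\sim^{q_0}_\gamma x_1$. By (2), choose $y'_j\in Y$ with $x_j\sim^{p_1}_\gamma y'_j$.

Since $p_1\subseteq q_0$, we have $y'_0\sim^{q_0}_\gamma y'_1$. By (3), $y'_0\sim^{q_1}_\gamma y'_1$. Since $p_1\subseteq q_1$, it follows that $x_0\sim^{q_1}_\gamma x_1$. Therefore $y_0\sim^{p\cup q_1}_\gamma y_1$. By symmetry, (4) holds.

**Step 5: the contradiction.** Let $r_i=\pi_Y(p\cup q_i)$. By (4) and Lemma 2(a), ${\sim^{r_0}_\gamma}={\sim^{r_1}_\gamma}$ for every $\gamma$. This common relation also equals $\sim_\gamma^{r_0\cup r_1}$. So $r_0\cup r_1$ is consistent, and it belongs to $\mathbb P_Y$.

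Since $X\subseteq Y$, we can extend $r_0\cup r_1$ to some $r\in\mathbb P_Y$ that decides $\tau(\xi)$, say as $\alpha$. By Lemma 2(b), both $p\cup q_0\cup r$ and $p\cup q_1\cup r$ are conditions. Both force $\dot b(\xi)=\alpha$. This contradicts the choice of $q_0$ and $q_1$. ∎

## 5. Proof of Theorem B

By Lemmas 1 and 6, all cardinals $\ge\kappa$ are preserved and $\kappa$ becomes $\aleph_1$. Fix a cardinal $\nu$ with $\kappa\le\nu<\mu$. Put
$$\sigma=(2^\nu)^V,\qquad \sigma'=(2^\sigma)^V<\mu .$$
If $Y\subseteq B$ is in $V$ and $|Y|\le\sigma$, then $|\mathbb P_Y|\le\sigma$. Counting names gives:

(∗) For such $Y$, the model $V[G_Y]$ contains at most $\sigma'$ functions from ordinals $\le\kappa$ into $\nu$.

In $V[G]$, let $R$ be a tree whose underlying set is a subset of $\nu$, and let $\theta\le\nu$ be regular. We show that $R$ has at most $\lambda$ branches of length $\theta$.

**Case $\theta=\omega$.** By Lemma 5, every function $\omega\to\nu$ lies in $V[G_Z]$ for one of the $\mu$ sets $Z\in([D]^{<\kappa})^V$. By (∗),
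$$V[G]\models\nu^{\aleph_0}\le\mu.\tag{5}$$
So there are at most $\mu\le\lambda$ branches of length $\omega$.

**Case $\theta=\kappa$.** By Lemma 1, $R$ has a nice name involving at most $\nu$ conditions. So $R\in V[G_{X_0}]$ for some $X_0\subseteq B$ in $V$ of size at most $\nu$. In $V$, let
$$X=\{x\in B:(\forall\gamma<\kappa)(\exists y\in X_0)\ x{\restriction}\gamma=y{\restriction}\gamma\}.$$
Then $X$ is closed, $X_0\subseteq X$, and $|X|\le(\nu^\kappa)^V\le\sigma$.

If $b$ is a branch of length $\kappa$, then $b{\restriction}\xi$ is determined by $R$ and the node $b(\xi)$. Thus $b{\restriction}\xi\in V[G_X]$ for each $\xi<\kappa$. By Lemma 7, $b\in V[G_{X\cup a}]$ for one of the $\lambda$ finite sets $a\subseteq B$. By (∗), there are at most $\lambda\cdot\sigma'=\lambda$ such branches.

**Case $\theta>\kappa$.** Suppose $p$ forces that $\langle\dot b_i:i<\sigma^+\rangle$ lists distinct branches of length $\theta$ in a tree on a subset of $\nu$. By Lemma 1 and the regularity of $\theta$, there is $F:[\sigma^+]^2\to\theta$ in $V$ such that $p$ forces $\dot b_i$ and $\dot b_j$ to differ below level $F(i,j)$. They then also differ at that level.

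By the Erdős–Rado relation $(2^\nu)^+\to(\nu^+)^2_\nu$ in $V$, the function $F$ has a homogeneous set of size $\nu^+$. So $p$ forces that one level of the tree has $\nu^+$ nodes, which is impossible. Hence there are at most $\sigma<\lambda$ branches of length $\theta$.

The three cases and the Fact give $\operatorname{ded}\nu\le\lambda$. The tree of Lemma 6 gives $\operatorname{ded}\nu\ge\lambda$. That tree therefore has exactly $\lambda$ cofinal branches.

Let $\Lambda=(2^\mu)^V$. Since $|\mathbb P|\le\Lambda$ and $\mathbb P$ is $\kappa^+$-c.c., counting nice names gives $2^\nu\le\Lambda$ in $V[G]$. Conversely, $2^{\aleph_1}\ge\lambda\ge\mu$ in $V[G]$, so
$$2^{\aleph_1}\ge\mu^{\aleph_1}\ge(\mu^\kappa)^V=\Lambda .$$
Thus $2^\nu=\Lambda$.

Finally, $\mathfrak c\le\mu$ by (5). If $\mathfrak c<\mu$, then what we have proved gives $\operatorname{ded}\mathfrak c=\lambda$. But the tree $2^{<\omega_1}$ has $\mathfrak c$ nodes and $\Lambda>\lambda$ branches of length $\omega_1$. So $\mathfrak c=\mu$. ∎

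## 6. Proof of Theorem A

We use the standard facts that GCH is relatively consistent with a supercompact cardinal, and that a supercompact $\mu$ carries Mitchell-increasing sequences of normal measures of every length below $\mu$. We also use two published theorems.

* **Laver [8].** If $\mu$ is supercompact, there is a forcing of size $\mu$ after which $\mu$ is supercompact and remains so under every ${<}\mu$-directed closed forcing.
* **Magidor [9].** Suppose $\kappa<\mu$ is regular and uncountable, and $\mu$ carries a Mitchell-increasing $\kappa$-sequence of normal measures. Then there is a $\mu^+$-c.c. forcing of size at most $2^\mu$ that preserves cardinals, adds no subsets of $\kappa$, and makes $\mu$ a strong limit cardinal of cofinality $\kappa$.

Start with a model $V_0$ of GCH in which $\mu$ is supercompact. Put $\lambda=\mu^{+\omega}$. Perform Laver's preparation and then add $\lambda^{++}$ Cohen subsets of $\mu$. Now $\mu$ is supercompact and $2^\mu=\lambda^{++}$.

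Choose a Mahlo cardinal $\kappa<\mu$ and apply Magidor's forcing. In the resulting model $V$, the cardinal $\kappa$ is still Mahlo, and $\mu$ is a strong limit of cofinality $\kappa$. Counting nice names shows that $2^\mu=\lambda^{++}$ still holds.

Apply Theorem B over $V$, and call the extension $W$. In $W$ we have $\mathfrak c=\mu$, and for every uncountable $\nu<\mu$,
$$\operatorname{ded}\nu=\lambda,\qquad 2^\nu=\lambda^{++}.$$

Each of the four forcings is $\mu^+$-c.c., so $W$ is a $\mu^+$-c.c. extension of $V_0$. In particular, $\lambda=\mathfrak c^{+\omega}$ in $W$. Moreover, every countable subset of $\lambda$ in $W$ is contained in a member of $([\lambda]^\mu)^{V_0}$. By GCH in $V_0$, there are $\lambda^+$ such sets. So in $W$,
$$\lambda^{\aleph_0}\le\lambda^+\cdot\mu^{\aleph_0}=\lambda^+ .$$
Since $\operatorname{cf}\lambda=\omega$, König's theorem gives $\lambda^{\aleph_0}=\lambda^+$. ∎

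## 7. Proof of Proposition C

Assume that there is no inner model with a measurable cardinal. By the Dodd–Jensen covering theorem [5], there is an inner model $K$ of ZFC and GCH such that every uncountable set of ordinals is contained in a member of $K$ of the same cardinality.

Let $\nu$ be uncountable and let $\rho>\nu$ be regular. The model $K$ has only $\rho$ bounded subsets of $\rho$. So there is a family of $\rho$ subsets of $\rho$, each of size $\nu$, such that every subset of $\rho$ of size at most $\nu$ is contained in one of them. We deduce, for infinite cardinals $\theta\le\nu$:
$$2^{<\theta}\le\rho\quad\Longrightarrow\quad 2^\theta\le\rho\cdot\operatorname{ded}\nu.\tag{6}$$
To see this, identify the nodes of the full binary tree of height $\theta$ with ordinals below $\rho$. Each branch of length $\theta$ lies in one of the $\rho$ covering sets. The nodes in a covering set generate a subtree of size at most $\nu$, which has at most $\operatorname{ded}\nu$ branches of length $\theta$. (If $\theta$ is singular, restrict to a cofinal set of levels of order type $\operatorname{cf}\theta$ before applying the Fact.)

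Take $\rho=(\operatorname{ded}\nu)^+$. Induction on $\theta\le\nu$ using (6) gives $2^\nu\le(\operatorname{ded}\nu)^+$. So no cardinal lies strictly between $\operatorname{ded}\nu$ and $2^\nu$. The same holds for $\nu=\aleph_0$, since $\operatorname{ded}\aleph_0=\mathfrak c$. This proves the first assertion.

For the second, note that $\operatorname{ded}\aleph_1\ge\mathfrak c$. If the inequality is strict, then (6) with $\theta=\nu=\aleph_1$ and $\rho=\mathfrak c^+$ gives $\operatorname{ded}\aleph_1=2^{\aleph_1}$. So $\operatorname{ded}\aleph_1$ is either $2^{\aleph_0}$ or $2^{\aleph_1}$. In both cases $(\operatorname{ded}\aleph_1)^{\aleph_0}=\operatorname{ded}\aleph_1$. ∎
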